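\documentclass[11pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PRO}{\mathbb{P}}
\newcommand{\ER}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Survival exponents of L\'evy processes below\\ a moving boundary: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aurzada, Kramm and Savov proved that, under mild assumptions on the jumps, the survival exponent of a L\'evy process does not change when a constant boundary is replaced by $1\pm t^\gamma$ with $\gamma<1/2$, or more generally by a regular monotone boundary with square integrable derivative. We give an elementary proof of their two theorems. It inserts one extra negative jump into each of a sequence of time intervals and applies H\"older's inequality once. The same argument treats both signs, needs only negative jumps, and covers every continuous boundary that starts above zero and is $o(\sqrt t)$.
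\end{abstract}

\section{Introduction}

\subsection{The problem and a summary of the results}

This note concerns the probability that a L\'evy process $(X(t))_{t\geq 0}$ stays below a curve for a long time. For a right-continuous function $g\colon[0,\infty)\to\R$, the \emph{boundary}, put
\begin{align*}
 p_g(T):=\PRO\bigl(X(t)\leq g(t),\ 0\leq t\leq T\bigr).
\end{align*}
When $p_g(T)=T^{-\delta+o(1)}$, one calls $\delta$ the \emph{survival exponent}; see \cite{AS} for a survey. Suppose that the exponent is known for the constant boundary $1$:
\begin{align}\label{const}
 p_1(T)=T^{-\delta+o(1)},\qquad\text{as }T\to\infty.
\end{align}
Which moving boundaries have the same exponent?

\medskip
For Brownian motion, $\delta=1/2$, and under regularity assumptions $p_g(T)$ is of exact order $T^{-1/2}$ if and only if $\int_1^\infty|g(t)|t^{-3/2}\,dt<\infty$, see \cite{Gae,Uch}. A short proof for decreasing boundaries, specific to Brownian motion, is in \cite{AK13}.

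For L\'evy processes, (\ref{const}) holds with $\delta=\rho$ under Spitzer's condition $\PRO(X(t)>0)\to\rho\in(0,1)$, see \cite{Rog}. In that setting Greenwood and Novikov \cite{GN} found exact asymptotics for $1+t^\gamma$ with $\gamma<\rho$. Faster boundaries can be treated in the domain of attraction of a stable law: see \cite{AK16} for L\'evy processes, and \cite{DW,DSW} for precise results on random walks. These works rely on fluctuation theory.

Aurzada, Kramm and Savov \cite{AKS} assume only (\ref{const}) and the presence of jumps. For power functions their results read as follows.

\smallskip
\textbf{Negative boundary $1-t^\gamma$:} if $X$ has negative jumps and $\gamma<1/2$, the exponent is $\delta$.

\smallskip
\textbf{Positive boundary $1+t^\gamma$:} if $X$ has jumps of both signs and $\gamma<1/2$, the exponent is $\delta$.

\smallskip
To our knowledge, theirs is the only proof in this generality. It uses a Girsanov transform to raise the jump intensity, so that the extra jumps match the boundary \emph{on average}. The fluctuations of these jumps leave a smaller boundary behind, and the step is repeated of the order of $\ln\ln T$ times. The negative case needs a second, outer iteration. The positive case has its own iteration, and it also uses the Koml\'os--Major--Tusn\'ady coupling and the negative case.

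\medskip
The present note contributes the following.
\begin{itemize}
 \item Both theorems of \cite{AKS} are derived from one inequality, (\ref{compare}) below. Its proof has no iteration, no Gaussian approximation and no fluctuation theory. The only change of measure is the one that adds $1$ to a Poisson variable.
 \item The boundary need not be monotone or differentiable, and positive jumps are not needed.
\end{itemize}
As in \cite{AKS}, only the exponent is obtained, and not the exact asymptotics.

Section~\ref{sec:main} states the results and explains the idea. Section~\ref{sec:aux} contains two lemmas. The main theorem is proved in Section~\ref{sec:proof}, and the theorems of \cite{AKS} are deduced in Section~\ref{sec:cor}.

\subsection{Main results}\label{sec:main}

Throughout, $X$ is a real L\'evy process with c\`adl\`ag paths, $X(0)=0$, and L\'evy measure $\nu$. Its drift and Gaussian part are arbitrary. We write $\R_-=(-\infty,0)$, and we call a boundary $g$ \emph{admissible} if
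\begin{align*}
 g\text{ is continuous},\qquad g(0)>0,\qquad g(t)=o(\sqrt t)\quad\text{as }t\to\infty.
\end{align*}

\begin{thm}\label{main}
Assume that $\nu(\R_-)>0$ and that (\ref{const}) holds for some $\delta\geq0$. Then, for every admissible boundary $g$,
\begin{align*}
 p_g(T)=T^{-\delta+o(1)},\qquad\text{as }T\to\infty.
\end{align*}
\end{thm}

The results of \cite{AKS} are special cases.

\begin{cor}\label{cor}
Assume that $\nu(\R_-)>0$ and that (\ref{const}) holds for some $\delta\geq 0$. Let $f\colon[0,\infty)\to[0,\infty)$ be continuous, non-decreasing and differentiable on $(0,\infty)$, with $\int_1^\infty f'(s)^2\,ds<\infty$. Then, as $T\to\infty$,
\begin{enumerate}[(a)]
 \item $\PRO(X(t)\leq 1-f(t),\ 0\leq t\leq T)=T^{-\delta+o(1)}$, provided that $f(0)<1$;
 \item $\PRO(X(t)\leq 1+f(t),\ 0\leq t\leq T)=T^{-\delta+o(1)}$.
\end{enumerate}
\end{cor}

\begin{rem}
Part (a) is Theorem~1 of \cite{AKS} without the hypothesis $f'(t)\searrow0$. Part (b) is Theorem~2 of \cite{AKS} without the hypotheses $\nu((0,\infty))>0$ and $\sup_{s\geq1}|f'(s)|<\infty$.
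\end{rem}

\begin{rem}
The order $o(\sqrt t)$ is the natural limit for general $X$: for centred random walks with finite variance, square root boundaries do change the exponent \cite{GP}. If the left tail of $\nu$ is heavy, the proof gives more, see Remark~\ref{rem:heavy}.
\end{rem}

\textbf{Idea of the proof of Theorem~\ref{main}:} Consider the negative jumps of modulus at least $a$, and let $q$ be large. Cut the time axis into intervals, the $j$-th of which contains on average $q^2(2j-1)$ such jumps. Insert \emph{exactly one} more jump into each interval. By time $t$ this lowers \emph{every} path by an amount of order at least $\sqrt t$, which eventually exceeds the distance between any two admissible boundaries. Yet the insertion changes the law very little: for $n$ intervals, the density of the new law has $q$-th moment at most $en$. H\"older's inequality then compares the two survival probabilities.

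Several ingredients are borrowed. Compensating the boundary by extra jumps, and paying for them with H\"older's inequality, is the strategy of \cite{AKS}. The H\"older step appears earlier, for Gaussian processes, in \cite{AD}. In \cite{AK16} a subordinator split off from $X$ is made to dominate the boundary. The density in (\ref{sizebias}) is the classical size-bias identity for the Poisson law, see \cite{AGK}. An initial descent like that of Lemma~\ref{start} is used in \cite[Section~2.3]{AKS}. What we add is the insertion of a fixed number of jumps. They dominate the boundary surely, so no error is left to iterate on.

\section{Auxiliary results}\label{sec:aux}

We use the L\'evy--It\^o decomposition \cite[Theorem~19.2]{Sato} in the following form. The jumps $(t,\Delta X(t))$ of $X$ form a Poisson random measure with intensity $dt\,\nu(dx)$. If $a>0$ and $B\subseteq(0,\infty)\times(-\infty,-a]$ is a Borel set, then the jumps in $B$ are independent of the process obtained by subtracting them from $X$.

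\subsection{Lowering the boundary by inserting jumps}

The first lemma bounds the cost of lowering a boundary by a step function.

\begin{lemma}\label{insert}
Let $q>1$, $0=t_0<t_1<\dots<t_n$ and $a_1,\dots,a_n>0$. Put
\begin{align*}
 \mu_j:=(t_j-t_{j-1})\,\nu((-\infty,-a_j]),\qquad s(t):=\sum_{j=1}^n a_j\one_{\{t_j\leq t\}},
\end{align*}
and assume that $\mu_j\geq q$ for all $j$. Then, for every boundary $h$ and every $T>0$,
\begin{align*}
 p_h(T)^q\leq\exp\Bigl(q^2\sum_{j=1}^n\frac1{\mu_j}\Bigr)\,p_{h-s}(T)^{q-1}.
\end{align*}
\end{lemma}

\begin{proof}
The boxes $B_j:=(t_{j-1},t_j]\times(-\infty,-a_j]$ are disjoint and have finite intensities $\mu_j$. Let $Y$ be $X$ with the jumps in these boxes subtracted. For $1\leq j\leq n$ and $i\geq1$, let $N_j$ be Poisson with mean $\mu_j$, and let $(U_{ji},\xi_{ji})$ have law $\mu_j^{-1}dt\,\nu(dx)$ on $B_j$. Take all these variables independent of each other and of $Y$. For $k=(k_1,\dots,k_n)\in\mathbb{N}_0^n$ define
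\begin{align*}
 X_k(t):=Y(t)+\sum_{j=1}^n\sum_{i=1}^{k_j}\xi_{ji}\one_{\{U_{ji}\leq t\}}.
\end{align*}
The family $(X_k)$ is independent of $N:=(N_1,\dots,N_n)$, and $X_N$ has the law of $X$. Write $k+1:=(k_1+1,\dots,k_n+1)$. Since $U_{ji}\leq t_j$ and $\xi_{ji}\leq-a_j$, we have
\begin{align*}
 X_{k+1}(t)\leq X_k(t)-s(t)\qquad\text{for all }t\geq0.
\end{align*}
Hence the function $\varphi(k):=\PRO(X_k(t)\leq h(t)-s(t),\ 0\leq t\leq T)$ satisfies
\begin{align}\label{phi}
 p_h(T)\leq\ER\,\varphi(N+1)\qquad\text{and}\qquad p_{h-s}(T)=\ER\,\varphi(N).
\end{align}

For every integer $l\geq0$ we have $\PRO(N_j+1=l)=(l/\mu_j)\,\PRO(N_j=l)$. Therefore
\begin{align}\label{sizebias}
 \ER\,\varphi(N+1)=\ER[L\,\varphi(N)],\qquad\text{where }L:=\prod_{j=1}^n\frac{N_j}{\mu_j}.
\end{align}
By (\ref{phi}), (\ref{sizebias}), H\"older's inequality and $\varphi^{q/(q-1)}\leq\varphi$,
\begin{align*}
 p_h(T)^q\leq\ER[L^q]\,\bigl(\ER\,\varphi(N)\bigr)^{q-1}=\ER[L^q]\;p_{h-s}(T)^{q-1}.
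\end{align*}
Finally, $x\leq e^{x-1}$ for all $x$, and $e^y-1-y\leq y^2$ for $0\leq y\leq1$. So
\begin{align*}
 \ER\bigl[(N_j/\mu_j)^q\bigr]\leq\ER\,e^{q(N_j/\mu_j-1)}
 =\exp\bigl(\mu_j(e^{q/\mu_j}-1-q/\mu_j)\bigr)\leq e^{q^2/\mu_j}.
\end{align*}
Multiplying over $j$ gives the required bound on $\ER[L^q]$.
\end{proof}

\subsection{The initial time interval}

The second lemma says that a head start of any fixed size costs only a constant factor.

\begin{lemma}\label{start}
Assume that $\nu(\R_-)>0$, and let $g$ be continuous with $g(0)>0$. There is $u>0$ with the following property: for every $K\in\R$ there is $c>0$ such that
\begin{align*}
 p_g(T)\geq c\,\PRO\bigl(X(t)\leq K+g(u+t),\ 0\leq t\leq T\bigr)\qquad\text{for all }T>0.
\end{align*}
\end{lemma}

\begin{proof}
Choose $a>0$ with $\nu((-\infty,-a])>0$. Write $X=Y-S$, where $-S(t)$ is the sum of the jumps in $(0,t]\times(-\infty,-a]$. Then $S$ is a non-decreasing, non-zero compound Poisson process, independent of $Y$. The paths of $Y-g$ are right-continuous and start at $-g(0)<0$, so there is $u>0$ with $\PRO(Y(t)\leq g(t),\ 0\leq t\leq u)>0$. As $S(u)$ is unbounded and independent of $Y$, the event
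\begin{align*}
 A:=\{Y(t)\leq g(t),\ 0\leq t\leq u\}\cap\{S(u)\geq K+g(u)\}
\end{align*}
has probability $c>0$. On $A$ we have $X\leq g$ on $[0,u]$ and $X(u)\leq-K$. If, in addition,
\begin{align*}
 X(u+t)-X(u)\leq K+g(u+t),\qquad 0\leq t\leq T,
\end{align*}
then $X\leq g$ on $[0,u+T]$. The process $X(u+\cdot)-X(u)$ is independent of $A$ and has the law of $X$, which proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{main} (admissible boundaries)}\label{sec:proof}

Let $g$ and $h$ be admissible and let $q>1$. We show that there is a constant $C$, not depending on $T$, such that
\begin{align}\label{compare}
 p_h(T)^q\leq C\,T\,p_g(T)^{q-1}\qquad\text{for all }T\geq1.
\end{align}

\paragraph*{Step 1: Lowering $h$ by a square root.}
Fix $a>0$ with $m:=\nu((-\infty,-a])>0$, and put $\eps:=a\sqrt m/q$. We apply Lemma~\ref{insert} with
\begin{align*}
 a_j:=a,\qquad t_j:=q^2j^2/m,\qquad n:=\lceil mT\rceil\leq(m+1)T.
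\end{align*}
Here $\mu_j=q^2(2j-1)\geq q^2j$, so that $q^2\sum_{j\leq n}1/\mu_j\leq1+\ln n$. For $t\leq T$ we have $\sqrt{mt}/q\leq n$, and thus $s(t)=a\lfloor\sqrt{mt}/q\rfloor\geq\eps\sqrt t-a$. The lemma gives
\begin{align}\label{root}
 p_h(T)^q\leq e(m+1)\,T\;\PRO\bigl(X(t)\leq h(t)+a-\eps\sqrt t,\ 0\leq t\leq T\bigr)^{q-1}.
\end{align}

\paragraph*{Step 2: Proof of (\ref{compare}).}
Let $u$ be given by Lemma~\ref{start} for the boundary $g$. Since $g$ and $h$ are continuous and $o(\sqrt t)$,
\begin{align*}
 K:=\sup_{t\geq0}\bigl(h(t)+a-\eps\sqrt t-g(u+t)\bigr)<\infty.
\end{align*}
The boundary on the right of (\ref{root}) is at most $K+g(u+t)$. By Lemma~\ref{start}, the probability on the right of (\ref{root}) is therefore at most $p_g(T)/c$, where $c>0$ does not depend on $T$. This proves (\ref{compare}).

\paragraph*{Step 3: Conclusion.}
The constant boundary $1$ is admissible, so (\ref{compare}) yields both
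\begin{align*}
 p_1(T)^q\leq C\,T\,p_g(T)^{q-1}\qquad\text{and}\qquad p_g(T)^q\leq C'\,T\,p_1(T)^{q-1}.
\end{align*}
Taking logarithms and using (\ref{const}), we obtain
\begin{align*}
 -\frac{q\delta+1}{q-1}\leq\liminf_{T\to\infty}\frac{\ln p_g(T)}{\ln T}
 \leq\limsup_{T\to\infty}\frac{\ln p_g(T)}{\ln T}\leq-\frac{(q-1)\delta-1}{q}.
\end{align*}
Both bounds tend to $-\delta$ as $q\to\infty$. \qed

\section{Proof of Corollary~\ref{cor} (negative and positive boundaries)}\label{sec:cor}

An everywhere differentiable function with integrable derivative is the integral of its derivative \cite[Theorem~7.21]{Rudin}. So, for $1\leq r\leq t$, the Cauchy--Schwarz inequality gives
\begin{align*}
 0\leq f(t)=f(r)+\int_r^tf'(v)\,dv\leq f(r)+\sqrt t\,\Bigl(\int_r^\infty f'(v)^2\,dv\Bigr)^{1/2}.
\end{align*}
Divide by $\sqrt t$, let $t\to\infty$, and then let $r\to\infty$. This shows that $f(t)=o(\sqrt t)$. Hence $1+f$ is admissible, and so is $1-f$ when $f(0)<1$. Theorem~\ref{main} gives (a) and (b). \qed

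\begin{rem}\label{rem:heavy}
Larger jumps allow faster boundaries. Suppose that $\nu((-\infty,-x])\geq bx^{-\alpha}$ for all $x\geq1$, where $b>0$ and $0<\alpha<2$. Then Theorem~\ref{main} holds with $o(t^{1/\alpha})$ in place of $o(\sqrt t)$.

To see this, put $R:=q^2/b$ and $\eps:=(Re^2)^{-1/\alpha}$. In Step~1 take $t_j:=R(e^j-1)$ and $a_j:=e^{(j-1)/\alpha}$, and let $n$ be the first index with $t_n>T$. Then $\mu_j\geq q^2$, so the factor in Lemma~\ref{insert} is at most $e^n\leq e(1+T/R)$. If $t_j\leq t<t_{j+1}$ with $0\leq j<n$, then $\eps t^{1/\alpha}\leq e^{(j-1)/\alpha}\leq s(t)+1$. Thus (\ref{root}) holds, with another constant, for the boundary $h(t)+1-\eps t^{1/\alpha}$. Steps~2 and~3 apply with $t^{1/\alpha}$ in place of $\sqrt t$.

In particular, if the left tail of $\nu$ is regularly varying with index $-\alpha$, applying this with a slightly larger $\alpha$ shows that (\ref{const}) carries over to $1\pm t^\gamma$ for all $0<\gamma<1/\alpha$. This range of $\gamma$ was obtained in \cite{AK16} for asymptotically stable processes with $\alpha<1$.
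\end{rem}

\end{document}
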